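\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def \Z {{\mathbb Z}}
\def \R {{\mathbb R}}
\def \C {{\mathbb C}}
\def \CP {{\mathbb C}{\mathbb P}}
\def \PP {{\mathbb P}}
\def \calO {{\mathcal O}}
\def \eps {\epsilon}
\def \tM {\widetilde{M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newtheorem*{Remarks}{Remarks}

\begin{document}

\title[Torus actions on non-K\"ahler six-manifolds]
{Hamiltonian torus actions with isolated fixed points
on non-K\"ahler six-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact symplectic four-manifold with a Hamiltonian circle action is
K\"ahler. We show that a compact symplectic six-manifold with an effective
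Hamiltonian action of a two dimensional torus with isolated fixed points need
not have the homotopy type, or even the integral cohomology ring, of a compact
K\"ahler manifold. The simplest example has eight fixed points and is obtained
by blowing up $\CP^3$ along two spheres. Another example is a GKM manifold.
\end{abstract}

\maketitle

\section{Torus actions and K\"ahler structures}
\label{sec:actions}

\subsection*{Isolated fixed points}

Let $(M,\omega)$ be a compact connected symplectic manifold with an effective
Hamiltonian action of a torus $T$, and suppose that there are finitely many
fixed points. A generic circle in $T$ has the same fixed points, and its moment
map is a Morse function whose critical points all have even index. So $M$ is
simply connected, and its integral cohomology is torsion free and vanishes in
odd degrees. The action is called \emph{GKM} if, in addition, the isotropy
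weights at each fixed point are pairwise linearly independent.

\subsection*{Invariant K\"ahler structures}

If $\dim T = \frac12 \dim M$, then $M$ is a toric variety and $\omega$ is a
K\"ahler form, by Delzant's theorem \cite{delzant}. If $\dim M = 4$, then there
is an invariant compatible K\"ahler structure, by Karshon's classification of
circle actions \cite{karshon}. For blow-ups of $\CP^2$ of equal sizes $\eps$
with $1/\eps \in \Z$, Karshon and Kessler \cite{KK} showed that every circle or
torus action comes from a linear action on $\CP^2$ by equivariant blow-ups.

The first case that these classifications leave out is $\dim M = 6$ and
$\dim T = 2$. Here Tolman \cite{tolman} found an action with six fixed points
that preserves no K\"ahler structure. Woodward \cite{woodward} found related
examples.

\subsection*{K\"ahler structures that need not be invariant}

Tolman's example raises the following question, which is recalled, for
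instance, in \cite{cho}.

\smallskip
\emph{If $M$ admits a Hamiltonian circle action with isolated fixed points,
does the manifold $M$ admit some K\"ahler structure?}
\smallskip

In dimension six the evidence has pointed to a positive answer. Goertsches,
Konstantis, and Zoller \cite{GKZ1} showed that Tolman's manifold is
diffeomorphic to a $\CP^1$-bundle over $\CP^2$, and hence to a projective
threefold. Their own infinite families of non-K\"ahler actions \cite{GKZ2} also
live on manifolds that admit K\"ahler structures. Lindsay and Panov \cite{LP}
showed that Tolman's manifold carries symplectic forms that are not K\"ahler;
this concerns the form and not the manifold. Finally, $M$ is diffeomorphic to a
Fano threefold if there are four fixed points \cite{tolman:petrie,mcduff:six},
or if $\omega$ is monotone and the action is GKM \cite{CK}.

We will show that the answer in dimension six is negative. The precise
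statement is Theorem \ref{thm:main}.

\subsection*{The cubic form}

On a closed oriented six-manifold, we write $\xi_1\xi_2\xi_3$ for the integral
of the product of three classes of degree two, and $\xi \cdot C$ for the
integral of a class $\xi$ over a curve $C$. The \emph{cubic form} is
$F(\xi) = \xi^3$. The \emph{rank} of a class $\xi$ is the rank of the quadratic
form
$$ Q_\xi(\xi') = \xi \, \xi' \xi' $$
on $H^2(\,\cdot\,;\R)$. We write $\xi^2 = 0$ if $\xi^2 \xi' = 0$ for all $\xi'$.

An isomorphism between the graded integral cohomology rings of two such
manifolds carries $F$ to $F$ or to $-F$. After composing it with
$\xi \mapsto -\xi$ if necessary, we get an isomorphism of the groups
$H^2(\,\cdot\,;\Z)$ that preserves the cubic forms.

\begin{Lemma} \label{no hyperplane}
Suppose that in some linear coordinates $F = 3sq + g$, where the forms $q$ and
$g$ do not involve the coordinate $s$. If $q$ has no real linear factor and does
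not divide $g$, then $F$ does not vanish on any real hyperplane.
\end{Lemma}

\begin{proof}
Otherwise $F$ has a real linear factor. If this factor does not involve $s$,
then it divides $q$. If it involves $s$, then the complementary factor is a
constant multiple of $q$, so $q$ divides $g$.
\end{proof}

\section{Equivariant blow-ups along spheres}
\label{sec:blowup}

\subsection*{Cohomology}

Let $Z$ be an embedded symplectic sphere in a compact symplectic six-manifold
$M$. The symplectic blow-up $\tM$ along $Z$, of a sufficiently small size,
replaces $Z$ by the projectivization of its normal bundle
\cite{mcduff:blowup}. Let $e$ be the class that is dual to the exceptional
divisor. Then $H^2(\tM;\Z) = H^2(M;\Z) \oplus \Z e$. Products of three classes
from $M$ do not change, and for $w,w' \in H^2(M;\Z)$ we have
\begin{equation} \label{products}
 e \, w \, w' = 0, \qquad e^2 w = - w \cdot Z, \qquad
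 e^3 = 2 - c_1(M) \cdot Z .
\end{equation}
Also, $c_1(\tM) = c_1(M) - e$. The same formulas hold for the complex blow-up
of a projective threefold along a smooth rational curve.

\subsection*{Fixed points}

If a torus $T$ acts on $M$ in a Hamiltonian fashion and preserves $Z$, then the
blow-up can be performed equivariantly, and the action on $\tM$ is Hamiltonian
\cite{GS:birational,lerman}. Suppose that the fixed points in $M$ are isolated.
Let $p$ be one of the two fixed points in $Z$, let $\alpha$ be its isotropy
weight along $Z$, and let $\beta_1,\beta_2$ be its normal weights. If
$\beta_1 \neq \beta_2$, then the fibre over $p$ contains exactly two fixed
points, and their weights are
\begin{equation} \label{weights}
 \{ \alpha, \ \beta_1, \ \beta_2 - \beta_1 \} \qquad \text{and} \qquad
 \{ \alpha, \ \beta_2, \ \beta_1 - \beta_2 \}.
\end{equation}

\section{Blow-ups of projective bundles}
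\label{sec:examples}

\subsection*{A toric $\mathbf{CP^2}$-bundle over $\mathbf{CP^1}$}

Fix an integer $r \geq 0$, and put $n = 4r+1$. Let $P_n$ be the symplectic
toric manifold whose moment map image is the Delzant polytope
$$ \{ x \in \R^3 \ | \ x_1,x_2,x_3 \geq 0, \ \ x_1 + x_3 \leq 2, \ \
   x_2 \leq 1 + n x_3 \}. $$
It is a $\CP^2$-bundle over $\CP^1$. For $n=1$ it is the blow-up of $\CP^3$
along a line.

The facets $x_2=0$ and $x_2 = 1+nx_3$ define the same cohomology class, which
we call $y$. The facets $x_1=0$ and $x_1+x_3=2$ define the same class, which we
call $z$. The facet $x_3=0$ defines the class $z-ny$. The classes $y$ and $z$
form a basis of $H^2(P_n;\Z)$, and
$$ y^2 = 0, \qquad yz^2 = 1, \qquad z^3 = n, \qquad c_1(P_n) = 3z + (2-n)y. $$

Let $T$ be the two dimensional subtorus whose moment map is $(x_1+x_2,\,x_3)$.
This map is not constant on any edge of the polytope, so $T$ has exactly six
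fixed points.

\subsection*{The manifolds $\mathbf{M_r}$}

The preimage of the facet $x_3=0$ is $D = S^2 \times S^2$, with the symplectic
form $2\sigma \oplus \sigma$, where $\sigma$ is a round area form. The first
circle factor of $T$ rotates the two spheres at the same speed, and the second
fixes $D$ pointwise. So the antidiagonal
$$ Z = \{ (p,-p) \ | \ p \in S^2 \} \subset D $$
is $T$-invariant. It is symplectic, because the symplectic form restricts to
$2\sigma - \sigma$ on it. Its homology class is that of the first factor minus
that of the second factor, so
$$ z \cdot Z = 1, \qquad y \cdot Z = -1, \qquad c_1(P_n) \cdot Z = n+1 .$$
Let $M_r$ be a small $T$-equivariant symplectic blow-up of $P_n$ along $Z$.

\begin{Lemma} \label{Mr}
The $T$-action on $M_r$ has exactly eight fixed points. There is an isomorphism
$H^2(M_r;\Z) \cong \Z \oplus \Z[i]$, taking $y$ to $(1,0)$, under which the
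cubic form becomes
\begin{equation} \label{cubic1}
 F(s,u) = 3s|u|^2 + \re(\kappa u^3), \qquad \text{where } \ \kappa = r+1-ri.
\end{equation}
The cohomology rings of the manifolds $M_r$ are pairwise non-isomorphic.
\end{Lemma}

\begin{proof}
At a fixed point in $Z$, one normal weight is tangent to $D$ and the other is
not. The first vanishes on the second circle factor of $T$, and the second does
not. So they are distinct, and the blow-up replaces two fixed points by four.

By \eqref{products}, $ye^2 = 1$, \ $ze^2=-1$, and $e^3 = 1-n = -4r$. So
$$ F(\lambda y + \mu z + \nu e)
   = 3\lambda(\mu^2+\nu^2) + (4r+1)\mu^3 - 3\mu\nu^2 - 4r\nu^3 .$$
Put $u = \mu + i\nu$ and $s = \lambda + r(\mu-\nu)$. Then
$$ F - 3s|u|^2 = (r+1)(\mu^3 - 3\mu\nu^2) + r(3\mu^2\nu - \nu^3)
   = \re(\kappa u^3). $$

If $\xi=(s,u)$, then $y\xi^2 = |u|^2$. So the only classes of square zero are
the multiples of $y$. An isomorphism of cubic forms therefore preserves $y$ and
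induces an isometry of $\Z[i]$. The form $F$ modulo multiples of $|u|^2$ then
determines $|\kappa|$, and $|\kappa|$ determines $r$.
\end{proof}

We will use the polarization of \eqref{cubic1}. If $\xi_j = (s_j,u_j)$ and
$\langle u,u' \rangle = \re(u\overline{u'})$, then
\begin{equation} \label{polar}
 \xi_1\xi_2\xi_3 = s_1 \langle u_2,u_3 \rangle + s_2 \langle u_1,u_3 \rangle
  + s_3 \langle u_1,u_2 \rangle + \re(\kappa u_1u_2u_3).
\end{equation}

\subsection*{A $\mathbf{CP^1}$-bundle over $\mathbf{CP^1 \times CP^1}$}

Now let $T=(S^1)^2$ act on $\CP^1 \times \CP^1$ by $(s,t) \cdot (u,v) = (su,tv)$
in affine coordinates, and denote the corresponding weights by
$\alpha_1,\alpha_2$. Let $U_0$ be the open unit ball in $\C^2$, and let $U_1$ be
the complement in $\CP^1 \times \CP^1$ of the closed ball of radius $1/2$.
Define a vector bundle $V$ by gluing $(p,\zeta) \in U_0 \times \C^2$ to
$(p,G(p)\zeta) \in U_1 \times \C^2$, where
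$$ G(u,v) = \frac{1}{\sqrt{|u|^4+|v|^6}}
 \begin{pmatrix} u^2 & -\overline{v}^3 \\ v^3 & \overline{u}^2 \end{pmatrix}
 \ \in \ SU(2). $$
Because
$G(su,tv) \diag(1,s^2t^3) = \diag(s^2,t^3)\, G(u,v)$,
the action lifts to $V$: it is given by $\diag(1,s^2t^3)$ over $U_0$ and by
$\diag(s^2,t^3)$ over $U_1$. We have $c_1(V)=0$. Localization at the four fixed
points gives
$$ \int \big( c_1(V)^2 - 4c_2(V) \big)
 = \frac{(2\alpha_1+3\alpha_2)^2 - (2\alpha_1-3\alpha_2)^2}{\alpha_1\alpha_2}
 = 24 .$$

Let $\PP(V)$ be the bundle of lines in $V$. Let $y_1,y_2$ be the pullbacks of
the positive generators of the two factors of the base, and let
$\eta = c_1(\calO(1))$. These classes form a basis of $H^2(\PP(V);\Z)$, with
$y_1^2=y_2^2=0$, \ $y_1y_2\eta=1$, and $\eta^2 = 6y_1y_2$.

Choose an invariant unitary connection on $V$ that is the trivial connection
outside $U_0$. Adding a large multiple of the symplectic form of the base to
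the associated coupling form \cite{GLS}, we get an invariant symplectic form on
$\PP(V)$ that is a product outside $U_0$. The action is Hamiltonian because
$\PP(V)$ is simply connected.

\subsection*{The manifold $\mathbf{N}$}

In the trivialization over $U_1$, consider the spheres
$$ Z_1 = \CP^1 \times \{\infty\} \times \{[1:0]\} \quad \text{and} \quad
   Z_2 = \{\infty\} \times \CP^1 \times \{[0:1]\} .$$
They are disjoint, invariant, and symplectic, and their normal bundles are
trivial. Let $N$ be a small $T$-equivariant symplectic blow-up of $\PP(V)$ along
both of them, and let $e_1,e_2$ be the exceptional classes.

\begin{Lemma} \label{N}
The $T$-action on $N$ is GKM and has exactly twelve fixed points. The classes
$y_1,y_2,\eta,e_1,e_2$ form a basis of $H^2(N;\Z)$. In the corresponding
coordinates $a_1,a_2,c,b_1,b_2$, the cubic form is
\begin{equation} \label{cubic2}
 F = 6a_1a_2c + \delta c^3 - 3a_1b_1^2 - 3a_2b_2^2,
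 \qquad \text{where } \ \delta = 6.
\end{equation}
\end{Lemma}

\begin{proof}
The weights at the eight fixed points of $\PP(V)$ have the form
$\pm\alpha_1$, $\pm\alpha_2$, $\pm 2\alpha_1 \pm 3\alpha_2$, so they are
pairwise independent. Along $Z_1$ the tangent weight is $\pm\alpha_1$, and the
normal weights are $-\alpha_2$ and $3\alpha_2 - 2\alpha_1$. Along $Z_2$ the
tangent weight is $\pm\alpha_2$, and the normal weights are $-\alpha_1$ and
$2\alpha_1-3\alpha_2$. In both cases the difference of the normal weights is
independent of the tangent weight. The first claim now follows from
\eqref{weights}.

The classes $y_1,y_2,\eta$ have degrees $1,0,0$ on $Z_1$ and $0,1,0$ on $Z_2$.
So \eqref{cubic2} follows from \eqref{products}.
\end{proof}

\section{Torus actions on non-K\"ahler six-manifolds}
\label{sec:main}

Here is our main result.

\begin{Theorem} \label{thm:main}
\ 
\begin{enumerate}
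\item
Let $r=0$, or let $r$ be a positive integer with $r \equiv 1 \pmod 3$. Then
$M_r$ is a compact symplectic six-manifold with an effective Hamiltonian
$(S^1)^2$-action with eight fixed points, and no compact K\"ahler manifold has
the same integral cohomology ring as $M_r$.
\item
The compact symplectic six-manifold $N$ has an effective Hamiltonian GKM
$(S^1)^2$-action with twelve fixed points, and no compact K\"ahler manifold has
the same integral cohomology ring as $N$.
\end{enumerate}
In particular, there are infinitely many homotopy types of compact symplectic
six-manifolds that admit Hamiltonian circle actions with isolated fixed points
and are not homotopy equivalent to any compact K\"ahler manifold.
\end{Theorem}

\begin{Remarks}
\ 
\begin{enumerate}
\item
By the theorems of Karshon and Delzant that were recalled in Section
\ref{sec:actions}, the dimension of the manifold cannot be lowered and the
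dimension of the torus cannot be raised. There is no example with four fixed
points. We do not know whether there is one with six.

\item
Real homotopy theory does not detect the obstruction in Part (1). To see this,
let $p \in \CP^2$, and let $W$ be a vector bundle on $\CP^2$ that is given by
Serre's construction as an extension
$0 \to \calO(1) \to W \to I_p(-1) \to 0$. Then $c_1(W)=c_2(W)=0$, and $W$
restricts to $\calO(1) \oplus \calO(-1)$ on a line that misses $p$. Blow up
$\PP(W)$ along the negative section over such a line. The result is a simply
connected projective threefold with $b_3=0$ and with cubic form
$3\lambda(\mu^2+\nu^2) - 3\mu\nu^2 + \nu^3$. Over $\R$, both this form and
\eqref{cubic1} are equivalent to $3s|u|^2 + \re(u^3)$. Simply connected closed
six-manifolds are formal \cite{NM}. So every $M_r$ has the real homotopy type
of a smooth projective threefold.

\item
The idea of reading extremal contractions from the cubic form is not new; see
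Okonek and Van de Ven \cite{OV} and Cascini and Tasin \cite{CT}. Lindsay and
Panov \cite{LP} used Mori theory and unstable bundles to study the K\"ahler
structures on Tolman's manifold. The bundle $\PP(V)$ is of the kind that was
studied in \cite{GKZ2}. The new step is to blow up invariant symplectic spheres
whose classes contain no holomorphic curves, chosen so that the cubic form
allows very few contractions.

\item
We recall that Lindsay and Panov have announced a non-K\"ahler example in
dimension eight. We have not checked that work, and we claim nothing in
dimensions above six.
\end{enumerate}
\end{Remarks}

\section{Extremal contractions}
\label{sec:mori}

This section collects the algebraic geometry that we need. Call a smooth complex
projective threefold $X$ \emph{admissible} if
$$ b_1(X) = b_3(X) = h^{2,0}(X) = 0 $$
and $H^2(X;\Z)$ is torsion free. Then $H^2(X;\Z)$ is the Picard group of $X$.
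By Kodaira's embedding theorem, a compact K\"ahler threefold that satisfies
these conditions is projective, hence admissible.

\begin{Lemma} \label{mori}
Let $X$ be admissible. Then at least one of the following holds.
\begin{enumerate}
\item[(a)]
$b_2(X)=1$, and $X$ is Fano.
\item[(b)]
$b_2(X)=2$, and there is a non-zero nef class whose square is zero.
\item[(c)]
There is a conic bundle $\pi \colon X \to S$ over a smooth projective surface.
The class $f$ of a fibre satisfies $c_1(X) \cdot f = 2$, and the components of
the singular fibres have class $f/2$. The classes of degree zero on $f$ are
exactly the pullbacks of line bundles on $S$. In particular, the cubic form
vanishes on the hyperplane that they span.
\item[(d)]
There are a class $E$ with $E^3 \neq 0$ and a hyperplane $W \subset H^2(X;\R)$
such that $Ew\xi=0$ for all $w \in W$ and all $\xi$. In particular, $E$ has
rank one.
\item[(e)]
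$X$ is the blow-up of an admissible threefold $Y$ along a smooth rational curve
$C$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Hodge theory, $\chi(\calO_X)=1$, so $c_1c_2 = 24$ by Riemann--Roch. Miyaoka's
theorem \cite{miyaoka} says that if $K_X$ is nef, then
$(3c_2-c_1^2) \cdot H \geq 0$ for every nef class $H$. Taking $H=K_X$ would give
$c_1c_2 \leq 0$. So $K_X$ is not nef.

By Mori's theorem \cite[Theorems 3.1--3.5]{mori}, $X$ then has an extremal
contraction. It lowers the Picard number by one, and the line bundles of degree
zero on the contracted ray are the pullbacks of line bundles. Either it maps $X$
onto a point, a curve, or a surface, or it contracts a divisor $E$ with
$E^3 \in \{1,2,4\}$ to a point, or it is the blow-up of a smooth projective
threefold $Y$ along a smooth curve $C$. The first four possibilities give
(a)--(d). In the last one, $b_3(X) = b_3(Y) + b_1(C)$, so $C$ is rational and
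$Y$ is admissible.
\end{proof}

In Case (e), let $E$ be the class of the exceptional divisor. We regard
$H^2(Y;\Z)$ as a subgroup of $H^2(X;\Z)$, and we let
$$ \varphi \colon H^2(X;\Z) \to \Z $$
be the linear form that vanishes on $H^2(Y;\Z)$ and satisfies $\varphi(E)=1$.
Put $\psi(\xi) = 2E^2\xi - \varphi(\xi)E^3$. By \eqref{products},
\begin{equation} \label{factor}
 2E\xi\xi' = \varphi(\xi)\psi(\xi') + \varphi(\xi')\psi(\xi),
 \qquad \text{that is,} \qquad Q_E = \varphi\,\psi .
\end{equation}
So $E$ has rank at most two, and $\varphi$ is a linear factor of $Q_E$. We have
$E^2 \neq 0$, because an ample class on $Y$ has positive degree on $C$. From
\eqref{products} and $c_1(X) = c_1(Y)-E$ we also get
\begin{equation} \label{chern}
 \varphi(c_1(X)) = -1, \qquad c_1(X)E^2 = -2, \qquad c_1(Y) \cdot C = 2-E^3 .
\end{equation}

\begin{Lemma} \label{no point}
Suppose that there is a class $y$ such that $y^2=0$ and the kernel of $Q_y$ is
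$\R y$. Then Case (d) does not occur.
\end{Lemma}

\begin{proof}
Write $y = w + tE$ with $w \in W$. Then $0 = y^2E = t^2E^3$, so $y \in W$. Hence
$E$ lies in the kernel of $Q_y$. So $E$ is a multiple of $y$, which contradicts
$E^3 \neq 0$.
\end{proof}

\begin{Lemma} \label{rank two}
Let $Y$ be admissible, and suppose that $H^2(Y;\Z)$ has a basis $y,v$ with
$$ y^2=0, \qquad yv^2=1, \qquad v^3=k .$$
Let $C \subset Y$ be an irreducible curve with $y \cdot C < 0$. Then $k$ is
divisible by $3$. If $k=0$, then $v \cdot C \neq 0$.
\end{Lemma}

\begin{proof}
Note that
\begin{equation} \label{Qy}
 y\,(\alpha v + \beta y)^2 = \alpha^2 .
\end{equation}
We apply Lemma \ref{mori} to $Y$. Case (a) is excluded because $b_2=2$, and
Case (d) is exc luded by Lemma \ref{no point}.

In Case (b), by \eqref{Qy}, the nef class is $\beta y$ for some $\beta \neq 0$.
Its product with the square of an ample class is positive, so $\beta>0$ by
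\eqref{Qy}. Then $y$ is nef, which contradicts $y \cdot C<0$.

In Case (e), $Y$ is the blow-up of an admissible threefold $Y'$ with $b_2=1$
along a curve $C'$. By Lemma \ref{mori}, $Y'$ is Fano. By Iskovskikh's
classification \cite[\S 12.2]{IP}, a Fano threefold with $b_2=1$ and $b_3=0$ is
$\CP^3$, a quadric, $V_5$, or $V_{22}$. The ample generator $w$ of $H^2(Y';\Z)$
has $w^3 = 1$, $2$, $5$, or $22$, respectively.

Write $y = sw+tE$. The integers $s$ and $t$ are relatively prime, and $t \neq 0$
because $w^2 \neq 0$. Since $w,E$ is a basis, the image of $w$ in
$H^2(Y;\Z)/\Z y \cong \Z$ is $\pm t$. So \eqref{Qy} gives $sw^3 = yw^2 = t^2$.
Hence $s=1$ and $w^3$ is a square. Thus $Y' = \CP^3$ and $t = \pm 1$. Now
$y^2w=0$ shows that $C'$ is a line, so $E^3=-2$, and $y^2E=0$ shows that $t=-1$.
So $y = w-E$ is the class of the pencil of planes through the line. Again $y$ is
nef, a contradiction.

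So we are in Case (c). The pullback from $S$ is injective on real cohomology and
its image contains no ample class, so $b_2(S)=1$. By Poincar\'e duality, $S$ has
an ample class of square one. Let $h = \alpha v + \beta y$ be its pullback. Then
$h^2 = f$ and $h^3=0$. Therefore $\alpha \neq 0$ and $\alpha k + 3\beta = 0$,
and
$$ y \cdot f = \alpha^2, \qquad
   v \cdot f = \alpha^2 k + 2\alpha\beta = \alpha^2 k/3 .$$
If $3$ does not divide $k$, then $3$ divides $\alpha$, so it divides both of
these numbers. This contradicts $c_1(Y) \cdot f = 2$.

Finally, if $k=0$, then $h = \alpha v$. If also $v \cdot C=0$, then $C$ lies in
a fibre. Its class is then a positive multiple of $f$, which contradicts
$y \cdot C < 0 < y \cdot f$.
\end{proof}

Let $\pi \colon \PP(W) \to S$ be the projectivization of a rank two holomorphic
vector bundle on a smooth projective surface. Put
$\Delta = c_1(W)^2 - 4c_2(W)$, and let $\theta$ be half of the first Chern class
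of the vertical tangent bundle. Then $\theta$ has degree one on the fibre $f$,
and $\theta^2 = \frac{\Delta}{4} f$.

\begin{Lemma} \label{bogomolov}
Suppose that $\Delta>0$. Let $C \subset \PP(W)$ be a smooth curve that maps
birationally onto a curve $\Gamma \subset S$ with $\Gamma^2 \geq 0$. Then
$\theta \cdot C \neq 0$.
\end{Lemma}

\begin{proof}
Bogomolov's theorem \cite{bogomolov} says that, because $\Delta>0$, there are a
line bundle $L$ and a map $L \to W$ with finitely many zeros such that the class
$D = 2c_1(L)-c_1(W)$ has positive square and is positive on ample classes. The
curve $\Gamma$ is nef, so $D \cdot \Gamma>0$ by the Hodge index theorem.

Pull back $L$ and $W$ to $C$. The curve $C$ defines a line subbundle of $W|_C$.
If $\theta \cdot C=0$, then this subbundle and its quotient both have degree
$\frac12 \deg W|_C$. The line bundle $L|_C$ has a non-zero map to one of them.
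So $2\deg L|_C \leq \deg W|_C$, that is, $D \cdot \Gamma \leq 0$. This is a
contradiction.
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

The statements about the actions, and the fact that the $M_r$ have distinct
homotopy types, are contained in Lemmas \ref{Mr} and \ref{N}. Suppose that $X$
is a compact K\"ahler manifold whose integral cohomology ring is isomorphic to
that of $M_r$ or $N$. Then $X$ is a threefold with $b_1=b_3=0$ and with torsion
free cohomology, and we may identify its cubic form with \eqref{cubic1} or
\eqref{cubic2}. In each case we derive a contradiction.

\begin{proof}[Proof of Part (1) of Theorem \ref{thm:main}]
The polynomial $\re(\kappa u^3) = \frac12(\kappa u^3 +
\overline{\kappa}\,\overline{u}^3)$ is not divisible by $|u|^2 = u\overline{u}$.
So, by Lemma \ref{no hyperplane}, the cubic form does not vanish on any real
hyperplane.

If $h^{2,0}(X) \neq 0$, then $h^{2,0}=1$ because $b_2=3$. The real classes in
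$H^{2,0} \oplus H^{0,2}$ then form a hyperplane, and the cubic form vanishes on
it for reasons of type. So $h^{2,0}=0$, and $X$ is admissible.

Apply Lemma \ref{mori}. Cases (a) and (b) are excluded because $b_2=3$. Case (c)
is excluded by the first paragraph, and Case (d) by Lemma \ref{no point}. So $X$
is the blow-up of an admissible threefold $Y$ along a curve $C$. Write
$$ E = (s_0,u_0), \qquad v = (0,iu_0), \qquad t = \varphi(y) \in \Z .$$
Because $E^2 \neq 0$, we have $u_0 \neq 0$.

We claim that $t=0$. Suppose not. By \eqref{factor}, $0 = Ey^2 = t\psi(y)$. So
$\psi(y)=0$, and
\begin{equation} \label{key}
 2Ey\xi = t\psi(\xi) \qquad \text{for all } \xi .
\end{equation}
We have $Eyv = \langle u_0,iu_0 \rangle = 0$. So $\psi(v)=0$ by \eqref{key}, and
$Ev^2=0$ by \eqref{factor}. By \eqref{polar}, this means that
$\re(\kappa u_0^3) = s_0|u_0|^2$. Therefore
$$ E^3 = 3s_0|u_0|^2 + \re(\kappa u_0^3) = 4s_0|u_0|^2 .$$
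On the other hand, \eqref{key} with $\xi=E$ gives $2|u_0|^2 = tE^3$. Hence
$2ts_0=1$, which is impossible for integers. This proves the claim.

So $y \in H^2(Y;\Z)$, and $yEw=0$ for all $w \in H^2(Y;\Z)$. It follows that the
lattice $\Z[i] = H^2(X;\Z)/\Z y$ is the orthogonal direct sum of $\Z u_0$ and
$H^2(Y;\Z)/\Z y$. This lattice is unimodular, so $u_0$ is a unit, and $y,v$ is a
basis of $H^2(Y;\Z)$. Put
$$ k = \im(\kappa u_0^3) \ \in \ \{ \pm r, \ \pm(r+1) \} .$$
By \eqref{polar} and \eqref{products},
$$ yv^2=1, \qquad v^3=k, \qquad y \cdot C = -yE^2 = -1, \qquad
   v \cdot C = -vE^2 = k .$$
By Lemma \ref{rank two}, $k$ is divisible by $3$. This is impossible if
$r \equiv 1 \pmod 3$. If $r=0$, it forces $k=0$; then $v \cdot C=0$, which also
contradicts Lemma \ref{rank two}.
\end{proof}

\begin{proof}[Proof of Part (2) of Theorem \ref{thm:main}]
We first list the classes of small rank. Let $\xi$ have coordinates
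$(a_1,a_2,c,b_1,b_2)$, and use primed letters for the variables of $Q_\xi$. Then
\begin{multline} \label{Qxi}
 Q_\xi = 2c\,a_1'a_2' + 2a_2\,a_1'c' + 2a_1\,a_2'c' + \delta c\,(c')^2 \\
 - \sum_{j=1}^2 \big( 2b_j\,a_j'b_j' + a_j\,(b_j')^2 \big).
\end{multline}
The principal minors of $Q_\xi$ on $\{y_1,y_2,\eta\}$ and on $\{y_1,y_2,e_j\}$
are $c(2a_1a_2-\delta c^2)$ and $a_jc^2$. If these vanish for one value of $j$,
then $c=0$. When $c=0$, the principal minors on $\{y_2,\eta,e_1\}$ and
$\{y_1,\eta,e_2\}$ are $a_1^3$ and $a_2^3$. We conclude:
\begin{enumerate}
\item[(i)]
The classes of rank at most two are the multiples of $e_1$ and the multiples of
$e_2$. We have $Q_{e_j} = -2a_j'b_j'$.
\item[(ii)]
For the restriction of the cubic form to the span of $y_1,y_2,\eta,e_1$, the
classes of rank at most two are the classes $\beta y_2 + \gamma e_1$. Such a
class has $Q = 2a_1'(\beta c' - \gamma b_1')$.
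\end{enumerate}
Neither of these two cubic forms has a class of rank one. By Lemma
\ref{no hyperplane}, with $s=a_1$ and $q = 2a_2c-b_1^2$, neither of them
vanishes on a hyperplane.

\smallskip
\noindent\emph{Step 1: $X$ is admissible.}
Let the circle act on $H^2(X;\R)$ with weight $p-q$ on $H^{p,q}$. This action
preserves the cubic form. The circle is compact and connected, so by (i) it
fixes $e_1$ and $e_2$, and then it fixes the linear factors $a_j',b_j'$ of
$Q_{e_j}$. Hence $h^{1,1} \geq 4$. Since $b_2=5$, we get $h^{2,0}=0$.

\smallskip
\noindent\emph{Step 2: the first contraction.}
Only Case (e) of Lemma \ref{mori} can hold for $X$. So $X$ is the blow-up of an
admissible threefold $Y_1$ along a curve $C_2$. The cubic form is symmetric in
the indices $1$ and $2$. So by (i) we may assume that the exceptional class is a
multiple of $e_2$. The form $\varphi$ is a linear factor of $Q_{e_2}$ that takes
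the value one on this class. Hence $\varphi = \pm b_2'$, and the exceptional
class is $\pm e_2$. So $H^2(Y_1;\Z)$ has the basis $y_1,y_2,\eta,e_1$. By
\eqref{products} and \eqref{chern},
\begin{equation} \label{C2}
 y_2 \cdot C_2 = 1, \qquad y_1 \cdot C_2 = \eta \cdot C_2 = e_1 \cdot C_2 = 0,
 \qquad c_1(Y_1) \cdot C_2 = 2 .
\end{equation}

\smallskip
\noindent\emph{Step 3: the second contraction.}
Only Case (e) can hold for $Y_1$. So $Y_1$ is the blow-up of an admissible
threefold $Y_0$ along a curve $C_1$. By (ii), the exceptional class is
$E_1 = \beta y_2 + \gamma e_1$, with $\beta,\gamma \in \Z$. The factor $a_1'$
vanishes on $E_1$, so the new form $\varphi$ is proportional to
$\beta c' - \gamma b_1'$. Then $1 = \varphi(E_1) = \gamma\,\varphi(e_1)$, so
$\gamma = \pm 1$. Hence $H^2(Y_0;\Z)$ has the basis
$$ y_1, \qquad y_2, \qquad \zeta = \eta + \beta\gamma e_1 .$$
Put $\theta = \zeta + \frac12 \beta^2 y_2$. In the rational basis
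$y_1,y_2,\theta$, the cubic form of $Y_0$ is
\begin{equation} \label{cubic0}
 6a_1a_2c + \delta c^3 .
\end{equation}
From now on we use coordinates with respect to this basis. For an integral
class, the numbers $a_1$, $2a_2$, and $c$ are integers.

We have $E_1^2\xi = e_1^2\xi = -a_1(\xi)$ for all $\xi$. In particular,
$E_1^3=0$. So
\begin{equation} \label{C1}
 y_1 \cdot C_1 = 1, \qquad y_2 \cdot C_1 = \theta \cdot C_1 = 0,
 \qquad c_1(Y_0) \cdot C_1 = 2 .
\end{equation}
Write $c_1(Y_0) = g_1y_1+g_2y_2+g_3\theta$. Then \eqref{C1}, \eqref{C2}, and
$c_1(Y_1) = c_1(Y_0)-E_1$ give
\begin{equation} \label{g}
 g_1 = 2, \qquad g_2 + \tfrac12 \beta^2 g_3 = 2+\beta .
\end{equation}

We now apply Lemma \ref{mori} to $Y_0$. The form \eqref{cubic0} has no class of
rank one, so only Cases (c) and (e) are possible.

\smallskip
\noindent\emph{Step 4: Case (c) does not hold for $Y_0$.}
Suppose that it does. The only hyperplane on which \eqref{cubic0} vanishes is
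$c=0$. So $y_1$ and $y_2$ are pullbacks of line bundles on $S$, which we denote
by the same letters and which span the N\'eron--Severi group of $S$ over the
rationals. On $Y_0$ we have $y_1y_2 = mf$, where $m$ is their intersection
number on $S$. Since $y_1y_2\zeta=1$, we get $m = \zeta \cdot f = \pm 1$. So
there are no singular fibres, and $Y_0 = \PP(W)$ for a rank two vector bundle
$W$ on $S$.

By \eqref{C1} and \eqref{C2}, the curves $C_1$ and $C_2$ map birationally onto
irreducible curves $\Gamma_1$ and $\Gamma_2$ in $S$, whose numerical classes are
$my_2$ and $my_1$. These curves are distinct, so
$m = \Gamma_1 \cdot \Gamma_2 \geq 0$. Thus $m=1$ and $\theta \cdot f=1$.

So $\theta$ differs from half of the first Chern class of the vertical tangent
bundle by the pullback of a class $\rho$ on $S$. We have
$0 = \theta^2y_j = 2\rho \cdot y_j$ for $j=1,2$, so $\rho=0$. Hence
$\Delta = 4\theta^3 = 4\delta > 0$. But $\Gamma_1^2=0$ and
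$\theta \cdot C_1=0$. This contradicts Lemma \ref{bogomolov}.

\smallskip
\noindent\emph{Step 5: Case (e) does not hold for $Y_0$.}
Suppose that it does. Let $E = a_1y_1+a_2y_2+c\theta$ be the exceptional class,
and let $\varphi$ be the associated form. The numbers $\varphi(y_1)$,
$\varphi(y_2)$, and $2\varphi(\theta)$ are integers. The form $Q_E$ is given by
the first line of \eqref{Qxi}, and its determinant $c(2a_1a_2-\delta c^2)$
vanishes.

If $c=0$, then $Q_E = 2c'(a_2a_1'+a_1a_2')$. The factor $c'$ vanishes on $E$, so
$\varphi$ is proportional to the other factor. Then
$\varphi(E) = 2a_1\varphi(y_1)$ is even, which contradicts $\varphi(E)=1$.

So $c \neq 0$ and $2a_1a_2 = \delta c^2$, and
$$ Q_E = \frac2c \, (ca_1'+a_1c')(ca_2'+a_2c') .$$
If $\varphi$ is proportional to the first factor, then again
$\varphi(E) = 2a_1\varphi(y_1)$ is even. So $\varphi$ is proportional to the
second factor, and
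$$ 1 = \varphi(E) = (2a_2) \cdot \varphi(y_2) = c \cdot 2\varphi(\theta) .$$
Hence there are signs $\tau,\eps \in \{\pm 1\}$ such that
$$ E = \tau \big( \delta y_1 + \tfrac12 y_2 \big) + \eps\theta, \qquad
   \varphi = \tau a_2' + \tfrac12 \eps c' .$$
The products of $E^2$ with $y_1$, $y_2$, and $\theta$ are $\tau\eps$,
$2\tau\eps\delta$, and $2\delta$. Since $g_1=2$, the equation
$c_1(Y_0)E^2=-2$ of \eqref{chern} reads
$$ \delta \, (2\tau\eps g_2 + 2g_3) = -2-2\tau\eps .$$
The left hand side is an integer multiple of $\delta=6$, and the right hand side
is $0$ or $-4$. So $\tau\eps=-1$ and $g_2=g_3$. The equation
$\varphi(c_1(Y_0))=-1$ then gives $g_2=g_3=-2\tau$, and \eqref{g} becomes
$$ -\tau(2+\beta^2) = 2+\beta .$$
This has no real solution with $\tau=1$. So $\tau=-1$ and
$E = \theta - \delta y_1 - \frac12 y_2$.

By \eqref{C1}, $E \cdot C_1 = -\delta<0$. So $C_1$ is contained in the
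exceptional divisor. Consider the class $w = \theta + \delta y_1 + \frac12 y_2$.
We have $\varphi(w)=0$, so $w$ is pulled back from the blow-down of $Y_0$. We
also have $E^2w = 2\delta-\delta-\delta = 0$, so $w$ has degree zero on the
centre of the blow-up. Therefore $w$ has degree zero on every curve in the
exceptional divisor. But $w \cdot C_1 = \delta \neq 0$ by \eqref{C1}. This
contradiction completes the proof.
\end{proof}

\begin{Remark}
In dimension four, equivariant symplectic blow-ups of $\CP^2$ are always
K\"ahler. The manifold $M_0$ shows how soon this fails in dimension six. Start
from $\CP^3$ with a linear action of $(S^1)^2$, blow up a line, and then blow up
the antidiagonal in the exceptional divisor $S^2 \times S^2$. Both blow-ups are
equivariant, and the fixed points stay isolated. By Theorem \ref{thm:main}, the
result is not homotopy equivalent to any compact K\"ahler manifold.
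\end{Remark}

\end{document}
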